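\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\allowdisplaybreaks

\newcommand{\complex}{{\mathbb C}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\ascript}{\mathcal{A}}
\newcommand{\escript}{\mathcal{E}}
\newcommand{\lscript}{\mathcal{L}}
\newcommand{\xscript}{\mathcal{X}}
\newcommand{\rmim}{\mathrm{Im}\,}
\newcommand{\ab}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\elbows}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{COMMUTATION OF QUANTUM EFFECTS\\AFTER A TIME DELAY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For quantum effects $a$ and $b$ on a Hilbert space of any dimension, we determine what Gudder's time-dependent sequential product $a[t]b$ reveals about commutativity at a single time $t$. We first correct his characterization of constant products and show that one delay with $0<\ab{t}\le 2\pi$ suffices to test constancy. We then consider his question of whether $a[t]b=b[t]a$ implies $ab=ba$. In finite dimensions a known argument gives a positive answer. We prove that in infinite dimensions the implication holds if and only if $\ab{t}\le\pi$. The same threshold decides whether the implication for matrices is stable, uniformly in the dimension. Our counterexamples also show that a sequential product of Liu and Wu does not extend to infinite dimensions. We close with the consequences for observables.
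\end{abstract}

\section{Basic Definitions}
Throughout, $H$ is a complex Hilbert space of arbitrary dimension whose inner product is linear in the second argument. The bounded operators on $H$ form the algebra $\lscript(H)$. We write $\sigma(X)$ for the spectrum of $X$ and $[X,Y]=XY-YX$. The set of \textit{effects} is $\escript(H)=\{a\in\lscript(H)\colon 0\le a\le I\}$, and the \textit{sequential product} of two effects is $a\circ b=a^{1/2}ba^{1/2}$ \cite{gg02,gn01}. To describe a measurement of $a$ that is followed, after a delay $t\in\real$, by a measurement of $b$, Gudder \cite{gud21} introduced the \textit{time-dependent sequential product}
\begin{equation*}
a[t]b=e^{-ita}(a\circ b)e^{ita}=f_t(a)\,b\,f_t(a)^*,\qquad f_t(x)=x^{1/2}e^{-itx}.
\end{equation*}
This product is \textit{constant} if it does not depend on $t$. We call it \textit{symmetric at time} $t$ if $a[t]b=b[t]a$. Symmetry says that, in every state, the probability of two positive outcomes is the same for both orders of measurement. If $[a,b]=0$, then $a[t]b=ab=b[t]a$ for all $t$.

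The main result of \cite{gud21} is its Theorem~3.1. It asserts, for $\dim H<\infty$, that $a[t]b$ is constant exactly when $[a,b]=0$ or $a$ is a multiple of a projection. After its proof, Gudder asks whether symmetry at one time forces $[a,b]=0$. For $t=0$ this is a theorem of Gudder and Nagy \cite{gn01}. For $t\ne0$ the closest earlier work is that of Liu and Wu \cite{lw09} and of Shen and Wu \cite{sw09} on products $f(a)bf(a)^*$ in finite dimensions. As we recall in Section~3, the argument of Shen and Wu answers the question when $\dim H<\infty$ and, more generally, under a compactness assumption. We know of no earlier answer without such an assumption.

In Section~2 we show that the characterization of constant products needs a correction, and we prove a single-time version of the corrected statement. Sections~3 and~4 lead to our main result, Theorem~\ref{thm42}, which settles the symmetry question for every $t$.

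\section{Constant Products}
Our first example concerns the role of the kernel of $a$.

\begin{exam}\label{ex1}
Consider the effects on $\complex^3$ given by
\begin{equation*}
a=\begin{bmatrix}1&0&0\\0&1/2&0\\0&0&0\end{bmatrix},\qquad
b=\frac12\begin{bmatrix}1&0&1\\0&0&0\\1&0&1\end{bmatrix}.
\end{equation*}
Then $a\circ b=\mathrm{diag}(1/2,0,0)$ commutes with $a$, so $a[t]b$ is constant. However, $[a,b]\ne0$ and $a$ is not a multiple of a projection. Thus the implication (i)$\Rightarrow$(iii) of \cite[Theorem~3.1]{gud21} fails. The last step of its proof takes the spectral projections of the nonzero eigenvalues of $a$ to have sum $I$, which requires $\ker a=\{0\}$.\hfill\qedsymbol
\end{exam}

In the next theorem, the equivalence of (i) and (iii) is Gudder's when $\dim H<\infty$.

\begin{thm}\label{thm21}
Let $a,b\in\escript(H)$, let $p$ be the projection onto $(\ker a)^\perp$, and fix $t_0$ with $0<\ab{t_0}\le2\pi$. Then these conditions are equivalent:\newline
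{\rm(i)}\enspace $a[t]b$ is constant,\quad
{\rm(ii)}\enspace $a[t_0]b=a\circ b$,\newline
{\rm(iii)}\enspace $[a\circ b,a]=0$,\quad
{\rm(iv)}\enspace $[pbp,a]=0$.
\end{thm}
\begin{proof}
The range of $a^{1/2}$ is dense in $pH$, so $a^{1/2}Xa^{1/2}=0$ if and only if $pXp=0$. Taking $X=[b,a]$ shows that (iii) and (iv) are equivalent. Clearly (iii) implies (i), and (i) implies (ii).

Suppose (ii) holds. Then $a\circ b$ commutes with the unitary $e^{it_0a}$, and hence with its bounded Borel functions. It also commutes with $p$. The map $x\mapsto e^{it_0x}$ is injective on $(0,1]$, so there is a bounded Borel function $\varphi$ on the circle with $\varphi(e^{it_0x})=x$ for $x\in(0,1]$. Since $a=p\,\varphi(e^{it_0a})$, we obtain (iii).
\end{proof}

Condition (iv) reduces to $[a,b]=0$ when $a$ is injective, and it is automatic when $a$ is a multiple of a projection. These are the only effects $a$ for which the dichotomy of \cite{gud21} holds for all $b$. Indeed, for any other $a$, choose unit vectors $\phi\in pH$, $\psi\in\ker a$ and put $b=\frac12(I+|\phi\rangle\langle\psi|+|\psi\rangle\langle\phi|)$. Then $pbp=p/2$, while $[a,b]\psi=\frac12a\phi\ne0$.

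\begin{exam}\label{ex2}
The bound $2\pi$ is optimal. For $\ab{t_0}>2\pi$, let $a=\mathrm{diag}(1,1-2\pi/\ab{t_0})$ and let $b$ be any nondiagonal effect on $\complex^2$. Then $e^{it_0a}$ is a scalar, so (ii) holds. Since $p=I$ and $[a,b]\ne0$, condition (iv) fails.\hfill\qedsymbol
\end{exam}

\section{Symmetric Products}
Fix $t$ and write
\begin{equation*}
f=f_t,\qquad M=f(a),\qquad N=f(b),\qquad T=MN^*.
\end{equation*}
The operators $M,N$ are normal, with $M^*M=a$ and $N^*N=b$. Moreover,
\begin{equation}\label{eq31}
TT^*=a[t]b,\qquad T^*T=b[t]a,
\end{equation}
so symmetry at time $t$ means that $T$ is normal.

The Fuglede--Putnam theorem \cite[Theorem~12.16]{rud91} states that $XZ=ZY$ implies $X^*Z=ZY^*$ for normal $X,Y$. If both $T$ and $N^*M$ are normal, it applies to $TM=M(N^*M)$ and gives $Na=aN$, whence $[a,b]=0$. This is the proof of \cite[Lemma~3.3]{sw09}. Normality of $N^*M$ follows from that of $T$ when $\dim H<\infty$ \cite{wie48}, when $M$ or $N$ is compact \cite{kap53}, and, by a result of Kittaneh, when $T$ is compact (see \cite{ghe09}). Kaplansky \cite{kap53} showed that it does not follow for arbitrary normal factors. This does not decide our problem, in which each factor is a prescribed function of its modulus.

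We take a different route and bound the variance of $a$ by the variance of a local inverse of $T$. For a unit vector $\psi$, let $Q_\psi$ be the projection onto $\{\psi\}^\perp$. The \textit{variance} of $X$ in $\psi$ is $\norm{Q_\psi X\psi}^2$. If $\mu$ is the spectral distribution of $a$ in $\psi$ and $g,h\in L^2(\mu)$, then expanding both sides gives
\begin{equation}\label{eq32}
\elbows{Q_\psi g(a)\psi,Q_\psi h(a)\psi}
=\frac12\iint\overline{(g(x)-g(y))}\,(h(x)-h(y))\,d\mu(x)\,d\mu(y).
\end{equation}
We say that $t\ne0$ is a \textit{short delay} for $a$ if $\ab{t}\ab{x-y}<\pi$ for all nonzero $x,y\in\sigma(a)$. Every $t$ with $0<\ab{t}\le\pi$ is a short delay for every effect.

\begin{lem}\label{lem31}
Suppose that $a,b\in\escript(H)$ are injective, that $t$ is a short delay for both, and that $T$ is normal with spectral measure $E$. For $0<r<1$, let $H_r=E(\{z\colon\ab{z}\ge r\})H$ and let $R$ be the inverse of the restriction of $T$ to $H_r$. Then there is a constant $C_r$ such that
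\begin{equation*}
\norm{Q_\psi a\psi}\le C_r\norm{Q_\psi R\psi}
\end{equation*}
for every unit vector $\psi\in H_r$.
\end{lem}
\begin{proof}
Write $Q=Q_\psi$ and $\lambda=\elbows{\psi,R\psi}$, so that $\ab{\lambda}\le1/r$. Since $R$ is normal, $\norm{QR\psi}=\norm{QR^*\psi}$. Denote this number by $d$. We have $\psi=MN^*R\psi=NM^*R^*\psi$. Hence $\psi$ lies in the domains of the possibly unbounded operators $M^{-1}$ and $N^{-1}$, and
\begin{equation*}
M^{-1}\psi=N^*R\psi,\qquad N^{-1}\psi=M^*R^*\psi.
\end{equation*}
Define
\begin{equation*}
u=QM^*\psi,\quad v=QN^*\psi,\quad u'=QM^{-1}\psi,\quad v'=QN^{-1}\psi,
\end{equation*}
and let $V^2=\norm{u}^2+\norm{v}^2$. Because $R\psi=\lambda\psi+QR\psi$ and $R^*\psi=\bar\lambda\psi+QR^*\psi$, and $M,N$ are contractions, we obtain
\begin{equation}\label{eq33}
\norm{u'-\lambda v}\le d,\qquad\norm{v'-\bar\lambda u}\le d.
\end{equation}
The number $\elbows{u,\lambda v}+\elbows{v,\bar\lambda u}$ is real. Therefore
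\begin{equation}\label{eq34}
\ab{\rmim\elbows{u,u'}+\rmim\elbows{v,v'}}\le d(\norm{u}+\norm{v})\le2dV.
\end{equation}

The point of the proof is that the two terms on the left have the same sign. For $x,y>0$, a direct calculation gives
\begin{equation*}
\rmim\left[(f(x)-f(y))\left(\frac1{f(x)}-\frac1{f(y)}\right)\right]
=\frac{(x-y)\sin(t(x-y))}{\sqrt{xy}}=\mathrm{sgn}(t)K(x,y),
\end{equation*}
where $K(x,y)=(xy)^{-1/2}(x-y)\sin(\ab{t}(x-y))$. Let
\begin{equation*}
S=(\sigma(a)\setminus\{0\})^2\cup(\sigma(b)\setminus\{0\})^2.
\end{equation*}
Since the delay is short, $K\ge0$ on $S$. Let $\mu,\nu$ be the spectral distributions of $a,b$ in $\psi$, and put $m=\frac12(\mu\times\mu+\nu\times\nu)$. By injectivity, $m$ is concentrated on $S$. Applying \eqref{eq32} to $a$ and to $b$, with $g=\bar f$ and $h=1/f$, turns \eqref{eq34} into
\begin{equation}\label{eq35}
\int K\,dm\le2dV.
\end{equation}

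Put $\eta=r^2/4$. We claim that there is a constant $C$, independent of $\psi$, such that
\begin{equation}\label{eq36}
\ab{f(x)-f(y)}^2\le CK(x,y)+\eta\ab{\frac1{f(x)}-\frac1{f(y)}}^2
\end{equation}
on $S$. The left side equals $xy\ab{1/f(x)-1/f(y)}^2$, so this is clear when $xy\le\eta$. The remaining points lie in the compact set $S\cap[\eta,1]^2$. On this set $\ab{t}\ab{x-y}$ is bounded away from $\pi$, so $K(x,y)\ge c(x-y)^2$ for some $c>0$. As $f$ is Lipschitz on $[\eta,1]$, the claim follows.

Integrate \eqref{eq36} against $m$. Using \eqref{eq32}, \eqref{eq35} and then \eqref{eq33}, we obtain
\begin{align*}
V^2&\le2CdV+\eta\left(\norm{u'}^2+\norm{v'}^2\right)\\
&\le2CdV+\eta\left(\frac{2V^2}{r^2}+4d^2\right)\le2CdV+\frac{V^2}{2}+d^2.
\end{align*}
Hence $V\le(4C+2)d$. Finally, $\ab{x-y}\le2|\sqrt x-\sqrt y|\le2\ab{f(x)-f(y)}$ on $[0,1]^2$, so \eqref{eq32} gives $\norm{Qa\psi}\le2\norm{u}\le(8C+4)d$.
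\end{proof}

Magajna \cite{mag15} proved that an operator whose variance is dominated, in all vectors, by that of a normal operator is a function of that operator. Our estimate holds only on the subspaces $H_r$, which are not yet known to be invariant under $a$. We therefore use the following form of a theorem of Putnam \cite{put71} on ranges of normal operators, and include its proof.

\begin{lem}\label{lem32}
Let $R$ be a bounded normal operator on a Hilbert space $L$ and let $\zeta\in L$. If there is a constant $C$ with $\ab{\elbows{\zeta,\psi}}\le C\norm{(R-zI)\psi}$ for all $\psi\in L$ and $z\in\complex$, then $\zeta=0$.
\end{lem}
\begin{proof}
Let $\omega$ be the scalar spectral measure of $R$ for $\zeta$, which has total mass $\norm{\zeta}^2$. For $\delta>0$ put
\begin{equation*}
J(z)=\int\frac{d\omega(w)}{\ab{w-z}^2+\delta},\qquad
\psi=\left((R-zI)^*(R-zI)+\delta I\right)^{-1}\zeta.
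\end{equation*}
Then $\elbows{\zeta,\psi}=J(z)$ and $\norm{(R-zI)\psi}^2\le J(z)$, so $J(z)\le C^2$. Integrate with respect to area over the disc $\ab{z}\le\norm{R}+1$. This disc contains the unit disc about each $w\in\sigma(R)$, so
\begin{equation*}
\pi\norm{\zeta}^2\log(1+1/\delta)\le\pi C^2(\norm{R}+1)^2.
\end{equation*}
Letting $\delta\to0$ gives $\zeta=0$.
\end{proof}

\begin{thm}\label{thm33}
Let $a,b\in\escript(H)$ satisfy $a[t]b=b[t]a$. If $t$ is a short delay for both $a$ and $b$, or if $\ab{t}\le\pi$, then $[a,b]=0$.
\end{thm}
\begin{proof}
By \eqref{eq31}, $T$ is normal. If $t=0$, then $T=a^{1/2}b^{1/2}$ has the same nonzero spectrum as $a^{1/4}b^{1/2}a^{1/4}$. Hence $T$ is self-adjoint and $[a,b]=0$, which is the result of \cite{gn01}. We may now assume that $t$ is a short delay for both effects.

We first remove the kernels. If $a\xi=0$, then $T^*\xi=NM^*\xi=0$. By normality, $MN^*\xi=0$, so $N^*\xi\in\ker M=\ker a$. Thus $\ker a$ is invariant under $N^*$. The function $\bar f$ is continuous and injective on $[0,1]$, so $\sigma(N^*)$ lies in a simple arc. An arc has empty interior and connected complement. By Mergelyan's theorem \cite[Theorem~20.5]{rud87}, every continuous function on it is therefore a uniform limit of polynomials in $z$. Applying this to $\ab{z}^2$ shows that $b$ is a norm limit of polynomials in $N^*$. It follows that $\ker a$ reduces $b$. Interchanging $a$ and $b$, we see that $\ker b$ reduces $a$. Both $ab$ and $ba$ vanish on $\ker a+\ker b$, and the hypotheses pass to the orthogonal complement of this subspace. We may thus assume that $a$ and $b$ are injective.

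Use the notation of Lemma~\ref{lem31}. Let $\Delta\subseteq\{z\colon\ab{z}\ge r\}$ be a Borel set and let $L=E(\Delta)H$, a reducing subspace for $R$. Take $\xi\in L^\perp$ and put $\zeta=E(\Delta)a\xi$. For a unit vector $\psi\in L$ we have $Q_\psi\xi=\xi$. Hence, for every $z\in\complex$,
\begin{equation*}
\ab{\elbows{\zeta,\psi}}=\ab{\elbows{\xi,Q_\psi a\psi}}
\le C_r\norm{\xi}\norm{Q_\psi R\psi}\le C_r\norm{\xi}\norm{(R-zI)\psi}.
\end{equation*}
By homogeneity, the inequality between the first and last terms holds for all $\psi\in L$. Lemma~\ref{lem32} gives $\zeta=0$. So $L^\perp$ is invariant under the self-adjoint operator $a$, and $a$ commutes with $E(\Delta)$.

Since $T$ is injective, $E(\{0\})=0$. Letting $r\to0$, we find that $a$ commutes with every spectral projection of $T$. Therefore $0=[a,T]=M[a,N^*]$. As $M$ is injective, $a$ commutes with $N^*$. Taking adjoints, it commutes with $N$ and hence with $b=N^*N$.
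\end{proof}

\section{Long Delays}
For commuting effects, $T$ is obtained by applying the function
\begin{equation*}
(x,y)\mapsto\sqrt{xy}\,e^{-it(x-y)}
\end{equation*}
to the pair $(a,b)$. When $\ab{t}>\pi$, this function takes the same value at two points $(\lambda_1,\lambda_2)$ and $(\lambda_2,\lambda_1)$ of $(0,1)^2$. We shall place these points on the two halves of $\ell^2(\integers)$ and couple them with the bilateral shift. The construction works for a general phase.

\begin{thm}\label{thm41}
Let $\theta\colon(0,1)\to\real$ be real analytic with nowhere vanishing derivative, and let $f(x)=x^{1/2}e^{-i\theta(x)}$. Suppose that $\lambda_1,\lambda_2\in(0,1)$ satisfy $\ab{\theta(\lambda_1)-\theta(\lambda_2)}=\pi$. Then there are invertible effects $a,b$ on $\ell^2(\integers)$ such that
\begin{equation*}
f(a)\,b\,f(a)^*=f(b)\,a\,f(b)^*
\end{equation*}
and $[a,b]$ is a nonzero compact operator. Their spectra can be placed in any given neighborhood of $\{\lambda_1,\lambda_2\}$.
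\end{thm}
\begin{proof}
Let $Ue_j=e_{j+1}$ be the bilateral shift. Let $p_1$ be the projection onto the closed span of $\{e_j\colon j\ge0\}$, let $p_2=I-p_1$, and write $X_{jl}=p_jXp_l$. Then
\begin{equation}\label{eq41}
U_{21}=0,\qquad U_{11}^*U_{11}=p_1,\qquad U_{12}=[p_1,U]=|e_0\rangle\langle e_{-1}|.
\end{equation}
We work in the unital $C^*$-algebra $\ascript$ generated by $U$ and $p_1$. By \eqref{eq41}, $\ascript$ is commutative modulo the compact operators, so all of its commutators are compact.

Put $\mu_1=\lambda_2$, $\mu_2=\lambda_1$, $g(x)=x^{1/2}e^{i\theta(x)}$ and
\begin{equation*}
a_0=\lambda_1p_1+\lambda_2p_2,\qquad b_0=\mu_1p_1+\mu_2p_2,\qquad\tau=-\sqrt{\lambda_1\lambda_2}.
\end{equation*}
Then $f(\lambda_j)g(\mu_j)=\tau$ for $j=1,2$, so $f(a_0)g(b_0)=\tau I$. We shall perturb $a_0,b_0$ so that this product remains normal.

\medskip\noindent\textit{Step 1. Linearization.}
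The functions $f,g$ extend holomorphically to discs about $\lambda_1$ and $\lambda_2$. By the holomorphic functional calculus,
\begin{equation*}
F(h,k)=\tau^{-1}f(a_0+h)g(b_0+k)-I
\end{equation*}
is a smooth $\ascript$-valued function of small self-adjoint $h,k\in\ascript$, and $F(0,0)=0$. We restrict $h$ to be block diagonal, that is, $h_{12}=0$. Let $D=F'(0,0)$. Differentiating the Cauchy integral shows that the derivative of $g(\cdot)$ at $b_0$ multiplies $k_{jj}$ by $g'(\mu_j)$, and multiplies $k_{12}$ and $k_{21}$ by
\begin{equation*}
\kappa=\frac{g(\mu_1)-g(\mu_2)}{\mu_1-\mu_2}.
\end{equation*}
Here $\kappa\ne0$ because $\ab{g(\mu_1)}\ne\ab{g(\mu_2)}$. Using the analogous formula for $f$, we obtain
\begin{equation}\label{eq42}
\begin{gathered}
D(h,k)_{jj}=\alpha_jh_{jj}+\beta_jk_{jj},\\
D(h,k)_{12}=\gamma_1k_{12},\qquad D(h,k)_{21}=\gamma_2(k_{12})^*,
\end{gathered}
\end{equation}
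where
\begin{equation*}
\alpha_j=\frac1{2\lambda_j}-i\theta'(\lambda_j),\qquad
\beta_j=\frac1{2\mu_j}+i\theta'(\mu_j),\qquad
\gamma_j=\frac{\kappa f(\lambda_j)}{\tau}.
\end{equation*}
Notice that $\ab{\gamma_1}\ne\ab{\gamma_2}$. Also, since $\theta'$ has constant sign,
\begin{equation*}
\rmim(\bar\alpha_j\beta_j)=\frac{\theta'(\mu_j)}{2\lambda_j}+\frac{\theta'(\lambda_j)}{2\mu_j}\ne0.
\end{equation*}
Thus $\alpha_j,\beta_j$ are linearly independent over $\real$. Consequently, each element of $p_j\ascript p_j$ can be written uniquely as $\alpha_jh_{jj}+\beta_jk_{jj}$ with $h_{jj},k_{jj}$ self-adjoint, and these depend on that element in a bounded, real-linear way.

\medskip\noindent\textit{Step 2. The equation.}
For self-adjoint $c\in\ascript$ define
\begin{equation*}
Z(c)=\gamma_1e^{ic}U+\gamma_2(e^{ic}U)^*.
\end{equation*}
Since $e^{ic}U$ is unitary, $Z(c)$ is normal. Let $\xscript$ be the real Banach space of triples $(h,k,c)$ of self-adjoint elements of $\ascript$ with $h_{12}=0$, and put
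\begin{equation*}
G(\varepsilon,h,k,c)=\int_0^1F'(s\varepsilon h,s\varepsilon k)(h,k)\,ds-Z(c).
\end{equation*}
This map is smooth in a neighborhood of $\{0\}\times\xscript$ in $\real\times\xscript$, and
\begin{equation}\label{eq43}
\begin{gathered}
G(0,h,k,c)=D(h,k)-Z(c),\\
\varepsilon G(\varepsilon,h,k,c)=F(\varepsilon h,\varepsilon k)-\varepsilon Z(c).
\end{gathered}
\end{equation}
By \eqref{eq41}, $Z(0)_{12}=\gamma_1U_{12}$ and $Z(0)_{21}=\gamma_2(U_{12})^*$. Hence Step~1 provides a point $x_0=(h^0,k^0,0)\in\xscript$ with
\begin{equation*}
G(0,x_0)=0,\qquad k^0_{12}=U_{12}.
\end{equation*}

\medskip\noindent\textit{Step 3. A right inverse.}
The derivative of $G(0,\cdot)$ at $x_0$ is
\begin{equation*}
\Lambda(h,k,c)=D(h,k)-\gamma_1w-\gamma_2w^*,\qquad w=icU.
\end{equation*}
Let $Y\in\ascript$. Because $\ab{\gamma_1}\ne\ab{\gamma_2}$, there are unique $q_1,q_2\in p_1\ascript p_2$ with
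\begin{equation*}
\gamma_1q_1-\gamma_2q_2=Y_{12},\qquad\bar\gamma_2q_1-\bar\gamma_1q_2=(Y_{21})^*.
\end{equation*}
Set $c_{21}=-iq_2^*U_{11}^*$ and $c=c_{21}+(c_{21})^*$. By \eqref{eq41},
\begin{equation*}
w_{21}=ic_{21}U_{11}=q_2^*U_{11}^*U_{11}=q_2^*.
\end{equation*}
Next set $k_{12}=q_1+w_{12}$. Then \eqref{eq42} gives
\begin{align*}
\Lambda(h,k,c)_{12}&=\gamma_1k_{12}-\gamma_1w_{12}-\gamma_2(w_{21})^*=\gamma_1q_1-\gamma_2q_2=Y_{12},\\
\Lambda(h,k,c)_{21}&=\gamma_2(k_{12})^*-\gamma_1w_{21}-\gamma_2(w_{12})^*=\gamma_2q_1^*-\gamma_1q_2^*=Y_{21}.
\end{align*}
Finally, use Step~1 to choose self-adjoint $h_{jj},k_{jj}$ with
\begin{equation*}
\alpha_jh_{jj}+\beta_jk_{jj}=Y_{jj}+\gamma_1w_{jj}+\gamma_2(w_{jj})^*.
\end{equation*}
We have constructed a bounded real-linear map $\Gamma\colon\ascript\to\xscript$ with $\Lambda\Gamma Y=Y$.

\medskip\noindent\textit{Step 4. The effects.}
The map $(\varepsilon,Y)\mapsto G(\varepsilon,x_0+\Gamma Y)$ vanishes at $(0,0)$, and its derivative in $Y$ there is the identity. The implicit function theorem for Banach spaces yields a continuous curve $(h^\varepsilon,k^\varepsilon,c^\varepsilon)$ through $x_0$ on which $G(\varepsilon,\cdot)=0$. Put
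\begin{equation*}
a=a_0+\varepsilon h^\varepsilon,\qquad b=b_0+\varepsilon k^\varepsilon.
\end{equation*}
For small $\varepsilon$, these are invertible effects whose spectra are as close to $\{\lambda_1,\lambda_2\}$ as we wish. By \eqref{eq43},
\begin{equation*}
f(a)f(b)^*=f(a)g(b)=\tau\left(I+\varepsilon Z(c^\varepsilon)\right).
\end{equation*}
This operator is normal, which as in \eqref{eq31} is the required identity. The commutator $[a,b]$ is compact because $a,b\in\ascript$. Since $a_0$ and $h^\varepsilon$ commute with $b_0$, we have
\begin{equation*}
[a,b]_{12}=\varepsilon(\lambda_1-\lambda_2)U_{12}+o(\varepsilon)
\end{equation*}
in norm. Hence $[a,b]\ne0$ for small $\varepsilon\ne0$.
\end{proof}

Taking $\theta(x)=tx$ shows that the bound $\pi$ in the definition of a short delay cannot be increased. It also shows that the compactness assumptions recalled in Section~3 cannot be replaced by compactness of $[a,b]$.

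We now come to the main theorem. Its last condition involves only matrices, so the threshold $\pi$ is also present in the finite-dimensional setting of \cite{gud21}.

\begin{thm}\label{thm42}
For $t\in\real$ and an infinite-dimensional Hilbert space $H$, these conditions are equivalent:\newline
{\rm(i)}\enspace $\ab{t}\le\pi$.\newline
{\rm(ii)}\enspace If $a,b\in\escript(H)$ and $a[t]b=b[t]a$, then $[a,b]=0$.\newline
{\rm(iii)}\enspace For every $\varepsilon>0$ there is a $\delta>0$ such that, for all $n$ and all $a,b\in\escript(\complex^n)$,
\begin{equation*}
\norm{a[t]b-b[t]a}<\delta\quad\text{implies}\quad\norm{[a,b]}<\varepsilon.
\end{equation*}
\end{thm}
\begin{proof}
Theorem~\ref{thm33} shows that (i) implies (ii).

To see that (i) implies (iii), suppose that $\ab{t}\le\pi$ and (iii) fails. Then there are $\varepsilon>0$ and effects $a_j,b_j$ on finite-dimensional spaces $H_j$ with
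\begin{equation*}
\norm{a_j[t]b_j-b_j[t]a_j}\to0,\qquad\norm{[a_j,b_j]}\ge\varepsilon.
\end{equation*}
Form the $C^*$-algebra of bounded sequences $(X_j)$, $X_j\in\lscript(H_j)$, modulo the sequences that converge to $0$ in norm. The classes $a,b$ of $(a_j),(b_j)$ are positive contractions. The quotient map respects the continuous functional calculus, so $a[t]b=b[t]a$. Also, $\norm{[a,b]}=\limsup\norm{[a_j,b_j]}\ge\varepsilon$. A faithful representation of this algebra on a Hilbert space now contradicts Theorem~\ref{thm33}.

For the rest of the proof, let $\ab{t}>\pi$. Apply Theorem~\ref{thm41} with $\theta(x)=tx$ and $\lambda_{1,2}=\frac12(1\pm\pi/\ab{t})$. We obtain effects $a',b'$ on $\ell^2(\integers)$ such that $a'[t]b'=b'[t]a'$ and $[a',b']$ is compact and nonzero. Embedding $\ell^2(\integers)$ in $H$ and extending these effects by zero shows that (ii) fails.

It remains to disprove (iii). Choose diagonal effects $a'',b''$ on a separable space such that the diagonal entries of $a''+ib''$ are dense in the square $\Sigma=[0,1]+i[0,1]$. Put
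\begin{equation*}
a=a'\oplus a'',\qquad b=b'\oplus b'',\qquad X=a+ib.
\end{equation*}
Then $a[t]b=b[t]a$, $[a,b]\ne0$, and $[X^*,X]$ is compact. The essential spectrum of $X$ contains $\Sigma$. The numerical range of $X$ lies in $\Sigma$, so $X-zI$ is invertible for $z\notin\Sigma$.

We use two results about operators on a separable Hilbert space. By the Brown--Douglas--Fillmore theorem \cite{bdf73}, if $[X^*,X]$ is compact and $X-zI$ has Fredholm index $0$ for every $z$ outside the essential spectrum, then $X$ is a normal operator plus a compact operator. By Berg's theorem \cite{ber71}, a normal operator is a diagonal operator plus a compact operator. Hence our $X$ is diagonal plus compact in some orthonormal basis.

Let $P_n$ be the projection onto the span of the first $n$ basis vectors. Then $\norm{[P_n,X]}\to0$. Taking adjoints, we see that $\norm{[P_n,a]}\to0$ and $\norm{[P_n,b]}\to0$. Thus the effects
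\begin{equation*}
a_n=P_naP_n+(I-P_n)a(I-P_n),\quad b_n=P_nbP_n+(I-P_n)b(I-P_n)
\end{equation*}
converge in norm to $a$ and $b$. Since $f_t$ is continuous, $\norm{a_n[t]b_n-b_n[t]a_n}\to0$. On the other hand, $\norm{P_n[a_n,b_n]P_n}\to\norm{[a,b]}>0$. The range of $P_n$ reduces $a_n$ and $b_n$, and their restrictions to it violate (iii).
\end{proof}

The proof of (iii) does not give an explicit value of $\delta$. Our last example applies Theorem~\ref{thm41} to a different phase.

\begin{exam}\label{ex3}
For real $\gamma\ne0$, Liu and Wu \cite{lw09} defined $a\diamond b=f(a)bf(a)^*$, where $f(x)=x^{1/2+i\gamma}$ and $f(0)=0$. They showed that for $\dim H<\infty$ it satisfies the sequential product axioms of \cite{gg02}, so that these axioms do not determine $a\circ b$. One axiom requires that $a\diamond b=b\diamond a$ imply $a\diamond(b\diamond c)=(a\diamond b)\diamond c$ for all effects $c$. We show that it fails on $\ell^2(\integers)$.

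Apply Theorem~\ref{thm41} with $\theta(x)=-\gamma\log x$, $\lambda_1=\frac12$ and $\lambda_2=\frac12e^{-\pi/\ab{\gamma}}$. This gives invertible, noncommuting effects with $a\diamond b=b\diamond a$. Using the axiom in both orders would give $a\diamond(b\diamond c)=b\diamond(a\diamond c)$ for every effect $c$. With $M=f(a)$ and $N=f(b)$, the invertible operator $W=(NM)^{-1}MN$ would then satisfy $WcW^*=c$ for every effect $c$. Hence $W=\omega I$ with $\ab{\omega}=1$, and $MN=N(\omega M)$. The Fuglede--Putnam theorem gives $M^*N=\bar\omega NM^*$, so
\begin{equation*}
aN=M^*MN=\omega M^*NM=NM^*M=Na.
\end{equation*}
This implies $[a,b]=0$, a contradiction.\hfill\qedsymbol
\end{exam}

The positive results carry over to \textit{observables}, which are finite families of effects $A=\{A_x\}$ with $\sum_xA_x=I$. As in \cite{gud21}, let $A[t]B$ be the observable whose effect for the outcome $(x,y)$ is $A_x[t]B_y$. Let $p_x$ be the projection onto $(\ker A_x)^\perp$. By Theorem~\ref{thm21}, if $A[t_0]B=A[0]B$ for one $t_0$ with $0<\ab{t_0}\le2\pi$, then $A[t]B$ is independent of $t$, and this happens exactly when $[p_xB_yp_x,A_x]=0$ for all $x,y$. By Theorem~\ref{thm33}, for any fixed $\ab{t}\le\pi$, the outcome $(x,y)$ of $A[t]B$ and the outcome $(y,x)$ of $B[t]A$ have equal probabilities, for all $x,y$ and all states, if and only if every $A_x$ commutes with every $B_y$.

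\end{document}
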